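\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\Autgr}{\operatorname{Aut}_{\mathrm{gr}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}

\title[Graded automorphisms of quantum matrices via derivations]{Graded automorphisms of multiparameter quantum matrix algebras via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16W20; Secondary 16W25, 16T20, 16W50}
\keywords{Multiparameter quantum matrix algebra, graded automorphism, graded derivation}

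\begin{document}

\begin{abstract}
We give a short proof of Jin's classification of the graded automorphisms of $\mathcal O_{\lambda,\mathbf p}(M_n(\kk))$, valid for every field $\kk$, every $n\ge2$, every $\mathbf p$ and every $\lambda\ne1$.
The main step is that all degree-preserving derivations are diagonal, which can be checked inside a $2\times2$ submatrix.
It follows at once that a graded automorphism permutes the generators up to scalars.
The proof uses nothing beyond the defining relations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix a field $\kk$, an integer $n\ge2$, a scalar $\lambda\in\kk^*$, and a matrix $\mathbf p=(p_{ij})\in M_n(\kk^*)$ with $p_{ii}=1$ and $p_{ij}p_{ji}=1$.
These data define the multiparameter quantum matrix algebra $A=\mathcal O_{\lambda,\mathbf p}(M_n(\kk))$; see \cite{AST1991} and \cite[Section~I.2.2]{BG2002}.
It has $n^2$ generators $x_{ij}$ and the relations
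\begin{equation}\label{eq:relations}
x_{lm}x_{ij}=
\begin{cases}
p_{li}p_{jm}x_{ij}x_{lm}+(\lambda-1)p_{li}x_{im}x_{lj},&l>i,\ m>j,\\
\lambda p_{li}p_{jm}x_{ij}x_{lm},&l>i,\ m\le j,\\
p_{jm}x_{ij}x_{lm},&l=i,\ m>j.
\end{cases}
\end{equation}
The relations are quadratic, so $A=\bigoplus_{d\ge0}A_d$ is graded with $x_{ij}\in A_1$.
Let $\Autgr(A)$ be the group of automorphisms that respect this grading.
It contains the group $\HH$ of torus automorphisms
\[
x_{ij}\longmapsto\alpha_i\beta_jx_{ij},\quad \alpha,\beta\in(\kk^*)^n.
\]

The choice $\lambda=q^{-2}$ and $p_{ij}=q$ for $i>j$ yields the single-parameter algebra $\mathcal O_q(M_n(\kk))$.
If $q$ is not a root of unity, its automorphism group is generated by $\HH$ and the transposition.
This is due to Alev and Chamarie \cite{AC1992} for $n=2$, to Launois and Lenagan \cite{LL2013} for $n=3$, and to Yakimov \cite{Yakimov2013} in general.
In the multiparameter setting, Gaddis \cite{Gaddis2017} solved the isomorphism problem for $\lambda^2\ne1$, and Jin \cite{Jin2026} recently determined $\Autgr(A)$ for all $\lambda\ne1$.

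The purpose of this paper is to give a simpler proof of Jin's theorem.
Put $\bar i=n+1-i$, and define two commuting involutions of the set of generators by
\[
\tau(x_{ij})=x_{ji},\quad \sigma(x_{ij})=x_{\bar i,\bar j}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{Jin2026}}]\label{thm:main}
For every $\lambda\ne1$, one has
\[
\Autgr(A)=
\begin{cases}
\HH\rtimes\langle\tau\rangle,&\text{if }\lambda p_{ij}^{2}=1\text{ for all }i>j,\\
\HH\rtimes\langle\sigma\rangle,&\text{if }\lambda=-1\text{ and }p_{ij}=p_{\bar i,\bar j}\text{ for all }i>j,\\
\HH,&\text{otherwise},
\end{cases}
\]
and the first two conditions never hold together.
\end{theorem}

The proof in \cite{Jin2026} starts from Gaddis's filtration of $A$ by normal elements.
It settles $n=2$ separately, projects onto the subalgebra generated by the four corner entries, and then compares coefficients to find the images of the corner, edge and interior generators in turn.
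We replace all of these steps by a linear problem.
Unlike an automorphism, a derivation splits into components that are homogeneous for the row and column grading.
One such component can be examined inside a single $2\times2$ submatrix, and three short computations show that every degree-preserving derivation is diagonal (Proposition~\ref{prop:derivations}).
Since automorphisms act on derivations by conjugation, a graded automorphism must then permute the generators up to scalars (Corollary~\ref{cor:monomial}).
In Section~\ref{sec:classification} we read off the permutation and the parameter conditions from the relations.
The argument is the same for all $n\ge2$ and in all characteristics.

Derivations were already used to study automorphisms of quantum algebras in \cite{AC1992}, and Launois and Lenagan \cite{LL2007} found all derivations of $\mathcal O_q(M_n(\kk))$ in the generic case.
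The principle that automorphisms normalize a torus when there are no root subgroups is familiar from algebraic groups; Arzhantsev and Gaifullin \cite{AG2017} use it for rigid affine varieties.
Corollary~\ref{cor:monomial} is an infinitesimal form of this principle.
The facts in Section~\ref{sec:preliminaries} are known, and the parameter conditions are those of \cite[Proposition~2.4]{Jin2026}.
We prove everything that we use.

From now on $\lambda\ne1$, all maps are $\kk$-linear, and a \emph{generator} means one of the $x_{ij}$.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Standard basis and weights}

The generators form a basis of $A_1$.
Call $x_{ij}x_{lm}$ \emph{ordered} if $(i,j)\le(l,m)$ lexicographically.
Every other product of two generators is the left side of exactly one relation in \eqref{eq:relations}, and the right sides involve only ordered products.
The relations span the degree-two part of the ideal they generate, so the ordered products form a basis of $A_2$.
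Reading \eqref{eq:relations} in this basis, we see that a product of two generators is never zero, and that
\begin{equation}\label{eq:independent}
x_{ij}x_{lm}\text{ and }x_{lm}x_{ij}\text{ are linearly independent}\iff(l-i)(m-j)>0.
\end{equation}

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$.
The relations are homogeneous for
\[
\wt(x_{ij})=(e_i,e_j)\in\mathbb Z^n\times\mathbb Z^n,
\]
so $A$ is also graded by this \emph{weight}.
Distinct generators have distinct weights.

\subsection{Two-by-two blocks}

A \emph{block} is a quadruple $(a,b,c,d)$ of generators with
\begin{equation}\label{eq:block}
\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}x_{ij}&x_{im}\\x_{lj}&x_{lm}\end{pmatrix},\quad i<l,\ j<m.
\end{equation}
We call $\{a,d\}$ its \emph{main diagonal}, $\{b,c\}$ its \emph{antidiagonal}, and the other four pairs its \emph{sides}.
With $r=p_{jm}$ and $s=\lambda p_{li}$, the six relations among its entries are
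\begin{gather}
ba=r\,ab,\quad dc=r\,cd,\quad ca=s\,ac,\quad db=s\,bd,\quad r\,cb=s\,bc,\label{eq:two-term}\\
\lambda\,da-rs\,ad=(\lambda-1)s\,bc.\label{eq:three-term}
\end{gather}
We call $(\lambda,r,s)$ the \emph{parameters} of these relations.
Any two generators lie in a common block, so every relation in \eqref{eq:relations} occurs in this way.

The next lemma is the $2\times2$ form of \cite[Propositions~5.1--5.2]{Gaddis2017}.

\begin{lemma}\label{lem:relabel}
Let $(a,b,c,d)$ satisfy \eqref{eq:two-term} and \eqref{eq:three-term} with parameters $(\lambda,r,s)$.
Then $(a,c,b,d)$ satisfies them with parameters $(\lambda,s,r)$, and $(d,c,b,a)$ satisfies them with parameters $(\lambda^{-1},r^{-1},s^{-1})$.
\end{lemma}

\begin{proof}
Up to nonzero factors, each substitution permutes the relations \eqref{eq:two-term} and turns \eqref{eq:three-term} into $\lambda\,da-rs\,ad=(\lambda-1)r\,cb$.
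This holds because $r\,cb=s\,bc$.
\end{proof}

\subsection{Standard automorphisms}

\begin{lemma}[{\cite[Lemma~2.1]{Jin2026}}]\label{lem:torus}
An automorphism $\phi$ with $\phi(x_{ij})=t_{ij}x_{ij}$ for scalars $t_{ij}$ belongs to $\HH$.
\end{lemma}

\begin{proof}
Applied to \eqref{eq:three-term}, $\phi$ multiplies the left side by $t_{ij}t_{lm}$ and the nonzero right side by $t_{im}t_{lj}$, so these scalars are equal.
Taking $i=j=1$ gives $t_{lm}=(t_{l1}/t_{11})\,t_{1m}$, which is also true when $l=1$ or $m=1$.
\end{proof}

\begin{lemma}\label{lem:involutions}
Under the first condition of Theorem~\ref{thm:main}, $\tau$ extends to an automorphism of $A$.
Under the second condition, $\sigma$ does.
\end{lemma}

\begin{proof}
Take the block \eqref{eq:block}.
Then $(\tau a,\tau c,\tau b,\tau d)$ is a block with parameters $(\lambda,p_{il},\lambda p_{mj})$, and these equal $(\lambda,s,r)$ under the first condition.
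Likewise $(\sigma d,\sigma c,\sigma b,\sigma a)$ is a block with parameters $(\lambda,p_{\bar m,\bar j},\lambda p_{\bar i,\bar l})$, and these equal $(\lambda^{-1},r^{-1},s^{-1})$ under the second condition.
In either case, Lemma~\ref{lem:relabel} shows that the images of $a,b,c,d$ satisfy the relations with parameters $(\lambda,r,s)$.
So the map extends to an endomorphism of $A$, whose square is the identity.
\end{proof}

\section{Graded derivations}\label{sec:derivations}

A derivation $D$ of $A$ is \emph{graded} if $D(A_1)\subseteq A_1$.

\begin{proposition}\label{prop:derivations}
If $D$ is a graded derivation of $A$, then $D(x)\in\kk x$ for every generator $x$.
\end{proposition}

\begin{proof}
Suppose that a generator $y\ne x$ occurs in $D(x)$, and put $\nu=\wt(y)-\wt(x)$.
Define a linear map $\delta$ by sending each element $u$ of weight $\mu$ to the component of $D(u)$ of weight $\mu+\nu$.
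Comparing weights in the Leibniz rule shows that $\delta$ is a derivation.
It sends a generator $z$ to a multiple of the generator of weight $\wt(z)+\nu$, and to zero if there is no such generator.
In particular, if $x$ and $y$ lie in different rows, then $\delta$ kills all generators outside the row of $x$, and the same is true for columns.
After rescaling $\delta$, we have $\delta(x)=y$.

Choose a block $(a,b,c,d)$ containing $x$ and $y$.
The relabelings in Lemma~\ref{lem:relabel} preserve the condition $\lambda\ne1$, the two diagonals, and the set of sides.
Using them, we may assume that $(x,y)$ is one of $(b,c)$, $(a,d)$, $(a,b)$, $(c,d)$.

\textbf{Case 1: $(x,y)=(b,c)$.}
Here $\delta$ kills $a,c,d$.
Applying it to \eqref{eq:three-term} gives $(\lambda-1)s\,c^2=0$, which is false.

\textbf{Case 2: $(x,y)=(a,d)$.}
Here $\delta$ kills $b,c,d$.
Applying it to $ba=r\,ab$ gives $bd=r\,db=rs\,bd$, so $rs=1$.
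Applying it to \eqref{eq:three-term} then gives $(\lambda-1)d^2=0$, which is false.

\textbf{Case 3: $(x,y)=(a,b)$ or $(c,d)$.}
Here $\delta$ kills $b$ and $d$, while $\delta(a)=\xi b$ and $\delta(c)=\eta d$, where $\xi=1$ or $\eta=1$.
Applying $\delta$ to $ba=r\,ab$ gives $\xi=r\xi$.
Applying it to \eqref{eq:three-term} and using $db=s\,bd$ gives
\[
(\lambda\xi-r\xi)s\,bd=(\lambda-1)\eta s\,bd.
\]
Hence $\xi=\eta=1$ and $r=1$, so $cb=s\,bc$.
Finally, applying $\delta$ to $ca=s\,ac$ gives
\[
da+cb=s\,bc+s\,ad.
\]
Thus $da=s\,ad$, contrary to \eqref{eq:independent}.
\end{proof}

\begin{corollary}\label{cor:monomial}
For each $\phi\in\Autgr(A)$ there is a unique permutation $w_\phi$ of the generators such that $\phi(x)\in\kk^*w_\phi(x)$ for every generator $x$.
\end{corollary}

\begin{proof}
Let $E_i$ and $F_j$ multiply an element of weight $(\mu,\mu')\in\mathbb Z^n\times\mathbb Z^n$ by $\mu_i$ and $\mu'_j$, respectively.
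These maps are graded derivations.
On $A_1$, they are the coordinate projections onto row $i$ and column $j$.

Let $x$ be a generator.
Proposition~\ref{prop:derivations}, applied to $\phi^{-1}E_i\phi$ and $\phi^{-1}F_j\phi$, shows that the subspace $\kk\phi(x)$ is stable under all $E_i$ and $F_j$.
Choose $x_{ij}$ occurring in $\phi(x)$.
Then $E_iF_j\phi(x)$ is a nonzero multiple of $x_{ij}$ and lies in $\kk\phi(x)$.
So $\phi(x)\in\kk^*x_{ij}$.
Since $\phi$ is injective, $x\mapsto x_{ij}$ is a permutation.
\end{proof}

\section{The graded classification}\label{sec:classification}

We first find the possible permutations.
The starting point is that the main diagonal of a block determines its antidiagonal through \eqref{eq:three-term}; compare \cite[Remark~3.3]{Gaddis2017}.

\begin{lemma}\label{lem:permutation}
For each $\phi\in\Autgr(A)$, the permutation $w=w_\phi$ is one of $\id$, $\tau$, $\sigma$, $\sigma\tau$.
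\end{lemma}

\begin{proof}
Let $(a,b,c,d)$ be a block.
Since $\phi$ preserves linear independence, \eqref{eq:independent} shows that $\{w(a),w(d)\}$ is the main diagonal of a block.
Applying $\phi$ to \eqref{eq:three-term} shows that $w(b)w(c)$ has the same weight as $w(a)w(d)$.
The only pairs of generators with this total weight are the two diagonals of the new block, so $\{w(b),w(c)\}$ is its antidiagonal.
Thus $w$ maps main diagonals to main diagonals and sides to sides.

Call a row or column of the matrix $(x_{ij})$ a \emph{line}.
Two distinct generators lie on a line exactly when they form a side of some block.
Moreover, a set of generators in which any two lie on a line is contained in a single line.
Hence $w$ permutes the $2n$ lines.
The images of the $n$ rows are pairwise disjoint, so they are all rows or all columns.
Therefore there are permutations $f,g$ of $\{1,\dots,n\}$ such that
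\[
w(x_{ij})=x_{f(i),g(j)}\ \text{ for all }i,j,\quad\text{or}\quad w(x_{ij})=x_{g(j),f(i)}\ \text{ for all }i,j.
\]
Since main diagonals are preserved, $(f(l)-f(i))(g(m)-g(j))>0$ whenever $i<l$ and $j<m$.
So $f$ and $g$ are both increasing or both decreasing.
This gives $w\in\{\id,\tau\}$ or $w\in\{\sigma,\sigma\tau\}$, respectively.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:monomial} and Lemma~\ref{lem:permutation}, the map $\phi\mapsto w_\phi$ is a homomorphism from $\Autgr(A)$ to the group $\{\id,\tau,\sigma,\sigma\tau\}$.
Its kernel is $\HH$ by Lemma~\ref{lem:torus}.
It remains to find its image $W$.

Let $w=w_\phi\in W$.
For $i>j$, consider the block $(a,b,c,d)=(x_{jj},x_{ji},x_{ij},x_{ii})$.
It has $r=p_{ji}$ and $s=\lambda p_{ij}$, so $rs=\lambda$.
Applying $\phi$ to \eqref{eq:two-term} and canceling scalars gives
\begin{equation}\label{eq:compare}
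w(b)w(a)=r\,w(a)w(b),\quad w(c)w(a)=s\,w(a)w(c).
\end{equation}

\textbf{Case 1: $w=\tau$.}
The first equation in \eqref{eq:compare} reads $ca=r\,ac$.
Hence $r=s$, that is, $\lambda p_{ij}^2=1$.

\textbf{Case 2: $w=\sigma$.}
The block $(a',b',c',d')=(\sigma d,\sigma c,\sigma b,\sigma a)$ has parameters $(\lambda,r',s')$ with $r'=p_{\bar i,\bar j}$ and $r's'=\lambda$.
Now \eqref{eq:compare} reads $c'd'=r\,d'c'$ and $b'd'=s\,d'b'$, so $rr'=ss'=1$.
The equality $rr'=1$ says that $p_{ij}=p_{\bar i,\bar j}$.
Also $\lambda^2=rsr's'=1$, so $\lambda=-1$.

\textbf{Case 3: $w=\sigma\tau$.}
Take $(i,j)=(n,1)$, so that $w(a)=d$ and $w(b)=b$.
Then \eqref{eq:compare} gives $bd=r\,db=\lambda\,bd$, which is false.

Together with Lemma~\ref{lem:involutions}, these cases show that $\tau\in W$ if and only if the first condition of the theorem holds, and $\sigma\in W$ if and only if the second one holds.
Since $W$ is a group and $\sigma\tau\notin W$, the two conditions exclude each other, and $W$ is $\langle\tau\rangle$, $\langle\sigma\rangle$ or trivial accordingly.
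In the first two cases, the involution of $A$ given by Lemma~\ref{lem:involutions} splits the surjection $\Autgr(A)\to W$.
Hence $\Autgr(A)=\HH\rtimes W$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AC1992}
J.~Alev and M.~Chamarie,
\emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques},
Comm. Algebra \textbf{20} (1992), 1787--1802.

\bibitem{AST1991}
M.~Artin, W.~Schelter and J.~Tate,
\emph{Quantum deformations of $\mathrm{GL}_n$},
Comm. Pure Appl. Math. \textbf{44} (1991), 879--895.

\bibitem{AG2017}
I.~Arzhantsev and S.~Gaifullin,
\emph{The automorphism group of a rigid affine variety},
Math. Nachr. \textbf{290} (2017), 662--671.

\bibitem{BG2002}
K.~A. Brown and K.~R. Goodearl,
\emph{Lectures on Algebraic Quantum Groups},
Birkh\"auser, Basel, 2002.

\bibitem{Gaddis2017}
J.~Gaddis,
\emph{The isomorphism problem for quantum affine spaces, homogenized quantized Weyl algebras, and quantum matrix algebras},
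J. Pure Appl. Algebra \textbf{221} (2017), 2511--2524; arXiv:1605.08711.

\bibitem{Jin2026}
H.~Jin,
\emph{Graded automorphisms of multiparameter quantum matrix algebras},
preprint (2026), arXiv:2610.39366.

\bibitem{LL2007}
S.~Launois and T.~H. Lenagan,
\emph{The first Hochschild cohomology group of quantum matrices and the quantum special linear group},
J. Noncommut. Geom. \textbf{1} (2007), 281--309.

\bibitem{LL2013}
S.~Launois and T.~H. Lenagan,
\emph{Automorphisms of quantum matrices},
Glasgow Math. J. \textbf{55A} (2013), 89--100.

\bibitem{Yakimov2013}
M.~Yakimov,
\emph{The Launois--Lenagan conjecture},
J. Algebra \textbf{392} (2013), 1--9.

\end{thebibliography}

\end{document}
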